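\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Scheduling with Communication Delay:\\ Optimal Running Time and a Smaller Approximation Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study makespan minimization for $n$ unit jobs with $m$ precedence constraints on $M$ identical machines, with a uniform communication delay $\rho$ and job duplication. Assuming that the optimum is at least $\rho$, Liu, Purohit, Svitkina, Vee and Wang [STACS 2022] attain the $O(\log\rho/\log\log\rho)$ ratio of Lep\`ere and Rapine in time $O(n\log M+m\log^3 n\log\rho/\log\log\rho)$. We improve this result in two directions. First, we attain the same ratio in expected time $O(m+n\log^{\eps}\rho)$ for every fixed $\eps>0$. The factor $\log^\eps\rho$ cannot be replaced by $\log^{o(1)}\rho$. Second, we give a polynomial-time $O(\sqrt{\log\rho\log M}\,\log\log M)$-approximation. This beats the Lep\`ere--Rapine ratio whenever $\log M=o(\log\rho/(\log\log\rho)^4)$. We also compute, in linear time, a schedule without duplication whose makespan is within a factor $O(\log\rho\log(M\rho))$ of the optimum with duplication.
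\end{abstract}

\section{Introduction}

When a computation is spread over many machines, sending a result from one machine to another can take much longer than producing it. The classical model of this situation is $P\mid\text{duplication},\text{prec},p_j=1,c\mid C_{\max}$. Its input is a directed acyclic graph (DAG) with $n$ unit jobs and $m$ edges, a number $M$ of identical machines, and a delay $\rho$. The result of a job is available at once on the machine that ran it, and $\rho$ time units later on all the others. A job may be run several times. The goal is to minimize the makespan.

Earlier guarantees for this problem assume that the optimal makespan $\opt$ is at least $\rho$. Accordingly, we call a schedule \emph{$\alpha$-approximate} if its makespan is at most $\alpha\max\{\opt,\rho\}$. Lep\`ere and Rapine~\cite{LR} gave an $O(\log\rho/\log\log\rho)$-approximation. The main theorem of Liu, Purohit, Svitkina, Vee and Wang~\cite{LPSVW} attains this ratio, with high probability, in time
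\[
O\Big(n\log M+\frac{m\log^3 n\log\rho}{\log\log\rho}\Big).
\]
That theorem leaves two questions.
\begin{quote}
\emph{How much time does the Lep\`ere--Rapine ratio really require? Can the ratio be improved?}
\end{quote}
Our first two theorems answer the first question. As in~\cite{LPSVW}, a schedule is an explicit list of (machine, job, time) triples. We call the length of this list the \emph{work} of the schedule.

\begin{theorem}\label{thm:time}
There is an absolute constant $C$ such that, for every $\alpha\ge C\log\rho/\log\log\rho$, a randomized algorithm with expected running time $O(m+n\rho^{C/\alpha})$ finds an $\alpha$-approximate schedule with high probability. In particular, it attains
\begin{itemize}
\item ratio $O(\log\rho/\log\log\rho)$ in time $O(m+n\log^\eps\rho)$, for every fixed $\eps>0$;
\item ratio $O(\log\rho)$ in time $O(m+n)$.
\end{itemize}
With an extra factor $O(\log n)$, the time bounds also hold with high probability.
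\end{theorem}

\begin{theorem}\label{thm:lower}
For all $\rho\ge3$ and $\alpha\ge1$ there are arbitrarily large instances with $m\le 3n$ and $\opt=\rho$ on which every $\alpha$-approximate schedule has work $\Omega(n\rho^{1/(80\alpha)})$.
\end{theorem}

Thus one term in Theorem~\ref{thm:time} is the cost of reading the input. The other is, up to the value of $C$, the cost of writing the output. For the second question we prove the following.

\begin{theorem}\label{thm:ratio}
A randomized polynomial-time algorithm attains, with high probability, the ratio
\[
O\Big(\sqrt{\log\rho\,\log M}\cdot\log\Big(2+\frac{\log M}{\log\log\rho}\Big)\Big).
\]
\end{theorem}

The best previous ratio that we know of is $O(\min\{M,\log\rho/\log\log\rho\})$, where the bound $M$ comes from using a single machine. For $M=\log^{O(1)}\rho$, Theorem~\ref{thm:ratio} gives $O(\sqrt{\log\rho\log\log\rho})$. It is asymptotically smaller than the Lep\`ere--Rapine ratio as long as $\log M=o(\log\rho/(\log\log\rho)^4)$. It has two limitations. It gives no improvement when $M=\rho^{\Omega(1)}$, and its algorithm solves a semidefinite program, so it does not run in near-linear time.

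Liu et al.\ also ask whether duplication can be removed in near-linear time at a polylogarithmic loss in makespan. The method of Theorem~\ref{thm:time} shows that it can.

\begin{theorem}\label{thm:nodup}
In expected time $O(n+m)$ one can find a schedule that runs each job once and, with high probability, has makespan $O(\log\rho\log(M\rho))\cdot\max\{\opt,\rho\}$. Here $\opt$ is still the optimum with duplication.
\end{theorem}

\subsection{Related Work}

Papadimitriou and Yannakakis~\cite{PY} introduced duplication and gave a $2$-approximation for an unlimited number of machines. Lower bounds on the amount of recomputation in their model go back to Jung, Kirousis and Spirakis~\cite{JKS}. Theorem~\ref{thm:lower} is a bound of this kind, in the form needed to match Theorem~\ref{thm:time}.

Maiti et al.~\cite{MRSSV} extended the Lep\`ere--Rapine result to general job sizes and related machines, losing a factor $O(\log M)$. They used layered expanders to show that their linear program has integrality gap $\Omega(\sqrt{\log\rho})$. They also showed that duplication can be removed in polynomial time at a loss of $O(\log^2n\log M)$, a bound that Theorem~\ref{thm:nodup} improves. Davies et al.~\cite{DKRTZ} used the Sherali--Adams hierarchy to obtain ratio $O(\log\rho\log M)$ when neither the algorithm nor the optimum may duplicate. Later work treats non-uniform delays~\cite{RSY,GRT} and replication in the BSP model~\cite{PBY}.

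Ratios of the form $O(\sqrt{\log n\log k})$ are known for partitioning a graph into $k$ balanced parts~\cite{KNS,BFK}. Those algorithms cut few edges on average. In our problem a machine must hold \emph{every} recent ancestor of each of its jobs, so a different rounding is needed.

\subsection{Technical Contributions}

\begin{itemize}
\item \textbf{Batches from random levels.} We give each job a random level and assign each job to its descendants of highest level. This produces all batches at once, with no overlap tests and no pruning. It draws on Cohen's least-rank method for reachability~\cite{Cohen} and on the sampling hierarchy of Thorup and Zwick~\cite{TZ}.
\item \textbf{Constant time per edge.} Ancestor counts are only compared with one threshold, so a bitmap sketch in the style of~\cite{FM} fits in $O(1)$ words. We also merge short lists in constant expected time per edge, by guessing their union and checking the guess with one fingerprint equation.
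\item \textbf{A semidefinite relaxation for duplication.} A job is represented by the normalized indicator vector of the machines that run it. As in~\cite{DKRTZ}, time differences bound distances. Here the bounds also track how often each job is duplicated.
\item \textbf{Gaussian width as a clock.} The expected maximum of a Gaussian projection over the descendants of a job is monotone along the DAG, so it can be used to order the jobs. Rothvoss~\cite{Rot} used expected maxima and their concentration to prove the structure theorem of Arora, Rao and Vazirani~\cite{ARV}. We combine that idea with the high thresholds used for orthogonal separators~\cite{CMM}.
\end{itemize}

\subsection{Organization}
Sections~\ref{sec:prelim} and~\ref{sec:overview} set up the framework. Section~\ref{sec:slice} cuts the DAG into small subgraphs, and Section~\ref{sec:small} schedules them. Section~\ref{sec:general} proves Theorems~\ref{thm:time}, \ref{thm:lower} and~\ref{thm:nodup}. Section~\ref{sec:ratio} proves Theorem~\ref{thm:ratio}.

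\section{Problem Definition and Preliminaries}\label{sec:prelim}

The input is a simple DAG $G=(V,E)$ and integers $M\ge1$ and $\rho\ge2$. Copies of jobs start at nonnegative integer times and last one unit, and a machine runs one copy at a time. Every job needs at least one copy. A copy of $v$ may start at time $t$ on machine $\mu$ only if each predecessor of $v$ has a copy that finishes on $\mu$ by time $t$, or on another machine by time $t-\rho$. Clearly $\opt\ge n/M$. We may assume $M\le n$. We may also assume $\rho<n$, since otherwise one machine gives a $1$-approximate schedule.

We write $u\prec v$ if there is a nonempty path from $u$ to $v$, and $u\preceq v$ if $u\prec v$ or $u=v$. A job counts as its own ancestor and descendant unless we say \emph{strict}. We put $\log x=\max\{1,\log_2x\}$. Running times refer to the word RAM with $\Theta(\log n)$-bit words and unit-cost random words. High probability means $1-n^{-d}$ for any desired constant $d$.

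\begin{table}[ht]\centering
\begin{tabular}{cl}\toprule
Symbol & Meaning\\\midrule
$n,\ m,\ M$ & numbers of jobs, edges and machines\\
$\rho$ & communication delay\\
$L$ & number of small subgraphs\\
$s$ & bound on the size of a cluster\\
$K$ & budget for the average number of copies of a job\\\bottomrule
\end{tabular}
\caption{Main symbols.}
\end{table}

\begin{lemma}\label{lem:local}
Let $u\prec v$. Suppose that no copy of $u$ starts before time $t_0$, and that a copy of $v$ starts on machine $\mu$ at a time $t<t_0+\rho$. Then a copy of $u$ starts on $\mu$ during $[t_0,t)$.
\end{lemma}
\begin{proof}
Walk backward along a path from $u$ to $v$, each time choosing a copy that supplies the copy chosen before. If any step changes machines, the chosen copy of $u$ finishes by $t-\rho<t_0$, which is impossible.
\end{proof}

\begin{definition}
An ordered partition of $U\subseteq V$ is \emph{forward} if no edge goes from a later part to an earlier one. A set $S\subseteq U$ is \emph{closed in $U$} if it contains all predecessors in $U$ of its members. A \emph{batch sequence} for $U$ is a forward partition of $U$ into \emph{batches}, together with a cover of each batch by sets closed in that batch, called \emph{clusters}. Its \emph{work} is the sum of the cluster sizes.
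\end{definition}

Batch sequences for the parts of a forward partition can be concatenated.

\begin{lemma}\label{lem:list}
A batch sequence for $V$ with $b$ batches, work $W$ and clusters of size at most $s$ gives a schedule of work $W$ and makespan at most $W/M+b(s+\rho)$. If the clusters are listed by batch, each in topological order, the schedule is computed in time $O(W)$.
\end{lemma}
\begin{proof}
For a batch of work $W'$, give clusters to one machine until its load reaches $W'/M$, and then move to the next machine. This uses at most $M$ machines, each with load at most $W'/M+s$. Wait $\rho$ time units before the next batch.
\end{proof}

\section{Technical Overview}\label{sec:overview}

Lep\`ere and Rapine cut $G$ into $O(1+\opt/\rho)$ \emph{small subgraphs}, in which every job has $O(\rho)$ ancestors. They then turn the ancestor sets of each small subgraph into batches greedily. We record their greedy argument for arbitrary closed sets.

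\begin{lemma}[after~\cite{LR}]\label{lem:greedy}
Let $X\ge1$ and $K\ge2$. Suppose that $U$ is covered by given sets that are closed in $U$, have size at most $s$, and have total size at most $X|U|$. In polynomial time one can find a batch sequence for $U$ with at most $\lceil\log_KX\rceil+1$ batches, work at most $(K+1)|U|$, and clusters of size at most $s$.
\end{lemma}
\begin{proof}
Start with $D=\emptyset$ and scan the sets. Accept a set $S$ as a cluster, and add it to $D$, if $|S\setminus D|\ge|S|/K$. The resulting batch $D$ is closed in $U$ and has work at most $K|D|$. Delete $D$ from $U$ and from every set. Each set shrinks by a factor of at least $K$ and is closed in what remains of $U$. After $\lceil\log_KX\rceil$ repetitions the total size is at most $|U|$, and we take all remaining sets as the last batch.
\end{proof}

With $X=O(\rho)$ this gives the ratio $O(K+\log_K\rho)$. Liu et al.\ speed up the greedy scan by repeated sketching, sampling and pruning. For Theorem~\ref{thm:time} we avoid the scan and draw a batch sequence of the same quality at random.

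For Theorem~\ref{thm:ratio} we keep the scan and give it better sets. A semidefinite program cuts $G$ into \emph{windows}, in which comparable jobs have nearby vectors. Large windows are easy because they keep all machines busy. Every other window is split into $O(\sqrt{\log\rho/\log M})$ groups, each covered by only $M^{O(1)}$ closed sets of size $O(\rho)$. A group then needs $O(\log_KM)$ batches, so a window needs $O(\sqrt{\log\rho\log M}/\log K)$. Jobs that the optimum duplicates heavily are spread over more windows. There are few such jobs, so we can afford a larger $K$ for them.

\section{Finding Small Subgraphs in Linear Time}\label{sec:slice}

\begin{lemma}\label{lem:slice}
In time $O(n+m)$ one can compute a forward partition $V_1,\dots,V_L$ of $V$ such that, with high probability, every job has at most $6\rho$ ancestors in its own part and $(L-1)\rho\le\opt$.
\end{lemma}
\begin{proof}
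Give each job $v$ a string $r(v)$ of $B=\Theta(\log n)$ independent bits, each equal to $1$ with probability $1/(4\rho)$. Call a string \emph{heavy} if it has more than $B/2$ ones. Consider the bitwise OR of the strings of a fixed set $P$. Each of its bits is $1$ with probability at most $1/4$ if $|P|\le\rho$, and with probability at least $1-e^{-3/2}>3/4$ if $|P|\ge6\rho$. By Hoeffding's inequality, except with probability $e^{-B/8}$,
\begin{equation}\label{eq:test}
\text{heavy}\ \Rightarrow\ |P|>\rho,\qquad\text{not heavy}\ \Rightarrow\ |P|<6\rho .
\end{equation}

\emph{Algorithm.} We compute an index $i(v)$ and a string $\sigma(v)$ in topological order. A source gets $i(v)=1$ and $\sigma(v)=r(v)$. For any other job $v$, let $i$ be the largest index of a predecessor, and let $\sigma$ be the OR of $\sigma(u)$ over the predecessors of index $i$. We say that $v$ is \emph{tested at index $i$}. If $\sigma$ is heavy, set $i(v)=i+1$ and $\sigma(v)=r(v)$. Otherwise set $i(v)=i$ and $\sigma(v)=\sigma\vee r(v)$. Put $V_i=\{v:i(v)=i\}$.

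A string occupies $O(1)$ words. A block of $\lceil\frac12\log n\rceil$ bits has $O(\sqrt n)$ possible values. So after $O(n)$ preprocessing we can count its ones by table lookup, and sample it by the alias method~\cite{Walker}, in constant time. Storing the probabilities with $O(\log n)$ bits changes the distribution by an arbitrarily small inverse polynomial. The total time is $O(n+m)$.

\emph{The tests are accurate.} Let $P_i(v)$ be the set of strict ancestors of $v$ outside $V_1\cup\dots\cup V_{i-1}$. By induction, $\sigma(v)$ is the OR over the ancestors of $v$ in its own part. Hence a test of $v$ at index $i$ examines the OR over $P_i(v)$, and in this case $P_i(v)\subseteq V_i$. In particular, tests at indices below $i$ read only strings of jobs in $V_1\cup\dots\cup V_{i-1}$. By induction in topological order, changing the other strings changes none of the values $\min\{i(v),i\}$.

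So, conditioned on $V_1,\dots,V_{i-1}$, the other strings keep their original distribution, and the sets $P_i(v)$ are fixed. A union bound over the at most $n^2$ pairs $(i,v)$ shows that all tests satisfy~\eqref{eq:test} with high probability.

\emph{The two properties.} If $v\in V_i$ has a strict ancestor in $V_i$, then it was tested at index $i$ and the string was not heavy. So $|P_i(v)|<6\rho$, which is the first property.

If $v\in V_{i+1}$, a minimal ancestor of $v$ in $V_{i+1}$ had a heavy test at index $i$. So $v$ has more than $\rho$ ancestors in $V_i$. As in~\cite{LR}, it follows by induction that no copy of a job of $V_i$ starts before $(i-1)\rho$. Indeed, if $v\in V_{i+1}$ started before $i\rho$, Lemma~\ref{lem:local} would put more than $\rho$ jobs on one machine during $[(i-1)\rho,i\rho)$. Taking $i=L$ gives the second property.
\end{proof}

\section{Scheduling Small Subgraphs}\label{sec:small}

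Let $H$ be a subgraph with $n_H$ jobs and $m_H$ edges in which each job has at most $s=6\rho$ ancestors. In this section, ancestors, descendants and successors are taken in $H$. Let $K$ be a power of two with $2\le K\le\max\{2,\log^{1/4}\rho\}$, and let $R=\lceil2\log_Ks\rceil$.

\subsection{Batching Algorithm}

\begin{enumerate}
\item Give each job $z$ an independent \emph{level} $\lambda(z)\in\{0,\dots,R\}$ with $\Pr[\lambda(z)\ge i]=K^{-i}$ for $0\le i\le R$.
\item Let $\ell(u)$ be the largest level of a descendant of $u$. Let $\Lambda(u)$ be the set of descendants of $u$ that have this level.
\item Output the batches $D_i=\{u:\ell(u)=i\}$ in the order $i=R,\dots,0$. The clusters of $D_i$ are the nonempty sets $C_z=\{u:z\in\Lambda(u)\}$ with $\lambda(z)=i$.
\end{enumerate}

\subsection{Analysis}
\subsubsection{Quality of the Schedule}

Let $X_u=|\Lambda(u)|$ if $\ell(u)<R$, and $X_u=0$ otherwise.

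\begin{lemma}\label{lem:quality}
The output is a batch sequence with at most $R+1$ batches, clusters of size at most $s$, and expected work at most $(K+1)n_H$. Moreover, $\E X_u^2\le2K^2$ and $\E X_u^3\le6K^3$.
\end{lemma}
\begin{proof}
The function $\ell$ does not increase along edges, so the partition is forward. If $(u,v)$ is an edge inside a batch, then $\Lambda(v)\subseteq\Lambda(u)$, so the clusters are closed. They cover the batches because $\Lambda(u)\neq\emptyset$. Each $C_z$ consists of ancestors of $z$, so $|C_z|\le s$.

For the analysis write $\lambda(z)=\min\{R,\lfloor\log_K(1/\xi_z)\rfloor\}$, with the $\xi_z$ independent and uniform in $(0,1)$. Let $\xi_{(1)}<\xi_{(2)}<\cdots$ be the values of the descendants of $u$. If $X_u\ge j$, the $j$ smallest values have the same level below $R$, so $\xi_{(1)}>\xi_{(j)}/K$. Given $\xi_{(j)}$, the $j-1$ smaller values are distributed as independent uniform points of $(0,\xi_{(j)})$. Hence
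\[
\Pr[X_u\ge j]\le(1-1/K)^{j-1}.
\]
Thus $X_u$ is dominated by a geometric variable of mean $K$. This gives the moment bounds, and expected work at most $Kn_H$ outside $D_R$. The expected work of $D_R$ is at most $n_HK^{-R}s\le n_H$.
\end{proof}

\subsubsection{Running Time}

\begin{lemma}\label{lem:fast}
There is an implementation that computes all clusters correctly with high probability. The expected time it spends until it finishes or makes its first error is $O(m_H+K^3n_H)$.
\end{lemma}
\begin{proof}
Each level is drawn in constant expected time, and one pass in reverse topological order computes $\ell$. For each $z$ of level $R$ we find $C_z$, the set of all its ancestors, by a backward search in time $O(s^2)$. The expected cost of these searches is $O(n_HK^{-R}s^2)=O(n_H)$.

We treat the jobs $u$ with $\ell(u)<R$ in reverse topological order. Let $\Gamma(u)$ be the set of successors $v$ with $\ell(v)=\ell(u)$. Then $\Lambda(u)$ consists of
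\[
A=\bigcup_{v\in\Gamma(u)}\Lambda(v),
\]
together with $u$ if $\lambda(u)=\ell(u)$. Merging the lists directly, with an array of time stamps to remove repeats, takes time $O(|\Gamma(u)|X_u)$. We usually avoid this cost as follows.

Put $q=K^3$. Give each job $z$ a uniform color $c(z)\in\{1,\dots,q\}$ and a uniform integer fingerprint $h(z)$ of $\lceil(d+1)\log n\rceil$ bits, all independent. With each list $\Lambda(v)$ store the sum $F(v)=\sum_{z\in\Lambda(v)}h(z)$ and a \emph{mask}. The mask has one field of $\lceil\log_2(q+1)\rceil$ bits for each color. The field holds $1$ if that color occurs in $\Lambda(v)$, and $0$ otherwise. Since $q=O(\log^{3/4}n)$, a mask fits in $O(1)$ words. To find $A$ we do the following.
\begin{enumerate}
\item Scan $\Gamma(u)$, keeping the OR of the masks seen so far. Whenever the mask of $v$ has a new color, merge $\Lambda(v)$ into a candidate set $A'$. This happens at most $X_u$ times, so the step takes time $O(|\Gamma(u)|+X_u^2)$.
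\item For each color $a$, compute the number $k_a$ of jobs in $\Gamma(u)$ whose mask contains $a$. Add the masks as integers, $q$ masks at a time, and unpack each such sum. No field overflows, and the step takes time $O(|\Gamma(u)|+q)$.
\item Accept $A'$ if $\sum_{v\in\Gamma(u)}F(v)=\sum_{z\in A'}k_{c(z)}h(z)$. Otherwise compute $A$ directly.
\end{enumerate}

Consider these steps applied to the correct lists $\Lambda(v)$. Then $A'$ and the numbers $k_a$ depend only on the levels and the colors. If $A'\ne A$, some $h(z)$ has a positive coefficient on the left in step~3 and does not appear on the right. The test then passes with probability at most $n^{-d-1}$. A union bound over $u$ bounds the probability of a first error by $n^{-d}$.

If the jobs of $\Lambda(u)$ have distinct colors, then $A'=A$, and $k_{c(z)}$ is the number of lists that contain $z$. So the test passes. Given the levels, the direct computation is therefore needed with probability at most $X_u^2/q$. By Lemma~\ref{lem:quality} its expected cost is $O(\deg(u)\,\E X_u^3/q)=O(\deg(u))$. All other steps for $u$ have expected cost $O(\deg(u)+K^3)$.

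Finally, scan the jobs in topological order and append $u$ to $C_z$ for each $z\in\Lambda(u)$. This lists every cluster in topological order, in time proportional to the work.
\end{proof}

\section{Scheduling General Graphs}\label{sec:general}

\subsection{Quality and Running Time of the Main Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
A \emph{trial} applies Lemma~\ref{lem:slice}, runs the batching algorithm on each $G[V_i]$, radix-sorts the clusters by part and level, and applies Lemma~\ref{lem:list}. We abandon the trial if its work exceeds $4(K+1)n$ or its time exceeds a large constant times $m+K^3n$. By Lemmas~\ref{lem:slice}--\ref{lem:fast} and Markov's inequality, a trial is completed with probability at least $1/2$.

We output the first completed trial. The number of trials is at most $2$ in expectation and $O(\log n)$ with high probability. So with high probability no trial contains an inaccurate test or a fingerprint error. The schedule is then feasible and has makespan at most
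\[
\frac{4(K+1)n}{M}+7\rho L(R+1)=O\Big(K+\frac{\log\rho}{\log K}\Big)\max\{\opt,\rho\}.
\]
In the allowed range of $K$, the ratio is at most $C_0\log\rho/\log K$ for an absolute constant $C_0$.

Put $C=8C_0$. If $\alpha\ge C_0\log\rho$, take $K=2$. Otherwise take $K=2^{\lceil C_0\log\rho/\alpha\rceil}$. Then $K\le\rho^{2C_0/\alpha}\le\log^{1/4}\rho$ and $K^3\le\rho^{C/\alpha}$. In both cases the ratio is at most $\alpha$ and the time is as claimed. The two special cases are $\alpha=C\log\rho/(\eps\log\log\rho)$ with $\eps\le1$, and $\alpha=C\log\rho$.
\end{proof}

\subsection{Optimality of the Running Time}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take a $3$-regular bipartite graph of girth greater than $\alpha\rho$ with $N\ge\rho$ vertices on each side. Such graphs exist with $N$ arbitrarily large: take disjoint copies of the bipartite double cover of a cubic graph of large girth~\cite{ES}. Form $D=\lfloor\log_3\rho\rfloor$ layers of $N$ jobs, and direct a copy of this graph from each layer to the next. Add a separate chain of $\rho$ jobs, and let $M=n$. Then $n=ND+\rho\le2ND$ and $m\le3n$. Every job has at most $\rho$ ancestors, so $\opt=\rho$.

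Fix a schedule of makespan at most $\alpha\rho$. Let the \emph{phase} of a job be $\lfloor t/\rho\rfloor$, where $t$ is its earliest start time. Along any path the phase never decreases, and it increases fewer than $\alpha$ times. Put $j=\lfloor D/(4\alpha)\rfloor$. A path through all the layers has $D-j$ subpaths with $j$ edges. At least $D-j-\alpha j\ge D/2$ of them have constant phase. In a uniformly random such path, the subpath at each position is uniform among its $N3^j$ possibilities. So the layers contain at least $3^jND/2$ paths with $j$ edges and constant phase. By Lemma~\ref{lem:local}, all jobs of such a path have copies on one machine.

Let $S$ be the set of layer jobs that have a copy on a given machine. Since $|S|\le\alpha\rho$, the set $S$ induces a forest of maximum degree at most $3$ between any two consecutive layers. The adjacency matrix of such a forest has norm at most $2\sqrt2$. To see this, root each tree at a leaf and sum $2|x_px_c|\le x_p^2/\sqrt2+\sqrt2x_c^2$ over all parent--child pairs $(p,c)$.

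The directed adjacency matrix $A$ of $G[S]$ has one block for each pair of consecutive layers, and different blocks share no rows or columns. So $\|A\|\le2\sqrt2$, and $S$ contains $\mathbf 1^{\top}A^j\mathbf 1\le(2\sqrt2)^j|S|$ paths with $j$ edges. Summing over the machines, the work is at least
\[
\frac{ND}{2}\Big(\frac{3}{2\sqrt2}\Big)^j\ge\frac n4\Big(\frac98\Big)^{j/2}=\Omega\big(n\rho^{1/(80\alpha)}\big).
\]
The last step uses $j\ge\log_3\rho/(4\alpha)-2$ and $\log_3(9/8)>1/10$.
\end{proof}

\subsection{Scheduling without Duplication}

\begin{proof}[Proof of Theorem~\ref{thm:nodup}]
Apply Lemma~\ref{lem:slice} and assume that its conclusions hold. Consider one part $H$ with $N$ jobs, and let $s=6\rho$. Draw levels with $\Pr[\lambda(z)\ge i]=2^{-i}$ for all $i\ge0$, and define $\ell$ and $\Lambda$ as before. The \emph{leader} of $u$ is its descendant of highest level, with ties broken by a fixed order. The \emph{depth} of $v$ is the largest number of changes of leader along a path of $H$ that ends at $v$. Two passes compute all leaders and depths.

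Form batches by increasing depth, and split each batch into clusters by leader. The ends of an edge inside a batch have the same leader, so the clusters are closed. They are disjoint and have size at most $s$. It remains to bound the number of batches.

Put $R=\lceil2\log_2(2N)\rceil$. With probability at least $1-1/N$ all levels are below $R$. Suppose that this holds and that some path has at least $k$ distinct leaders. For each value of $\ell$ on the path, take the first job with that value. This gives a chain $u_1\prec\dots\prec u_r$ with $r\le R$, and all leaders of the path lie in $\bigcup_i\Lambda(u_i)$. There are at most $N(s+1)^R$ chains of at most $R$ jobs.

Fix one such chain before the levels are drawn. List the descendants of $u_r$, then the remaining descendants of $u_{r-1}$, and so on. Reveal the levels in this order, keeping a running maximum that starts at $0$. Call a job a \emph{record} if its level is at least the running maximum. The descendants of $u_i$ form a prefix of the list, so every job of $\Lambda(u_i)$ is a record. Given the past, each record raises the maximum with probability $1/2$. If all levels are below $R$, the maximum is raised fewer than $R$ times. So for $k\ge4R$, the probability that all levels are below $R$ and there are at least $k$ records is at most $\Pr[\mathrm{Bin}(k,1/2)\le R]\le e^{-k/8}$.

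Take $k=\lceil8\ln(N^2(s+1)^R)\rceil=O(\log\rho\log N)$. By a union bound, there are more than $k$ batches with probability at most $2/N$. There are never more than $N$ batches, so their expected number is $O(\log\rho\log N)$. Now use $\log N\le\log(M\rho^2)+N/(M\rho^2)$ and sum over the parts. By Lemma~\ref{lem:list} the expected makespan is
\[
O\big(n/M+L\rho\log\rho\log(M\rho)\big).
\]
This bound is computable, so we repeat the whole procedure until the makespan is at most four times the bound. This takes $O(1)$ repetitions in expectation.
\end{proof}

\section{Improving the Approximation Ratio}\label{sec:ratio}

If $\rho$ is bounded or $M>\rho$, Theorem~\ref{thm:ratio} follows from Theorem~\ref{thm:time}. If $M<\sqrt{\log\rho}$, one machine suffices. So we assume that $\rho$ exceeds a large constant and that
\[
\sqrt{\log\rho}\le M\le\rho .
\]
Define
\[
Y_0=2\lfloor\tfrac12\log\log\rho\rfloor,\qquad Y_j=2^jY_0,\qquad K_j=2^{Y_j/2},
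\]
and let $J\ge0$ be the least index with $Y_J\ge\log M$. Then $2\le Y_j\le2\log M$ for all $j\le J$. Also $K_0\le\sqrt{\log\rho}$, $K_{j+1}=2^{Y_j}$, and $J+1=O(\log(2+\log M/\log\log\rho))$. Fix $\delta=1/100$ and $\eta=\delta^2/6$.

\subsection{A Semidefinite Relaxation}

For an integer $T\ge1$, the program $\mathrm{SDP}(T)$ has the following variables for each job $v$: a unit vector $\phi_v$, a time $\tau_v\in[0,T]$, and numbers $p_{v,j},a_{v,j}\in[0,1]$ for $0\le j\le J$, with $p_{v,J}=0$. Let $\Phi$ be the Gram matrix of the vectors, and write $\Delta_{uv}=\tau_v-\tau_u$. The constraints, for all $u\prec v$ and all $j$, are
\begin{gather}
\rho I-\Phi\ \text{ is positive semidefinite},\label{c:spec}\\
\Delta_{uv}\ge0,\qquad p_{v,j}\le p_{u,j}+\Delta_{uv},\qquad a_{v,j}\le a_{u,j}+\Delta_{uv},\label{c:mono}\\
\|\phi_u-\phi_v\|^2\le\eta+2p_{u,j}+Y_j\,(3\Delta_{uv}+a_{u,j}-a_{v,j}),\label{c:dist}\\
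\sum_{v}\sum_{j}2^{Y_j}p_{v,j}\le3M\rho T.\label{c:work}
\end{gather}

\begin{lemma}\label{lem:sdp}
In polynomial time one can find a solution of $\mathrm{SDP}(T)$ for some $T\le\lceil\opt/\rho\rceil$.
\end{lemma}
\begin{proof}
Let $T=\lceil\opt/\rho\rceil$, and cut an optimal schedule into the phases $[i\rho,(i+1)\rho)$, $0\le i<T$. Let $\tau_v$ be the first phase in which a copy of $v$ starts. Let $S_v$ be the set of pairs $(\mu,\tau_v)$ such that machine $\mu$ starts a copy of $v$ in that phase. Put $x_v=|S_v|\le M$ and $y_v=\log_2x_v$, and set
\[
\phi_v=\mathbf 1_{S_v}/\sqrt{x_v},\qquad p_{v,j}=\mathbf 1[y_v>Y_j],\qquad a_{v,j}=\min\{1,y_v/Y_j\}.
\]
Each machine--phase pair lies in at most $\rho$ of the sets $S_v$. By Cauchy--Schwarz, every vector $f$ therefore satisfies
\[
\sum_v\ip{f}{\phi_v}^2\le\sum_v\sum_{e\in S_v}f_e^2\le\rho\|f\|^2 .
\]
The matrices $\sum_v\phi_v\phi_v^\top$ and $\Phi$ have the same nonzero eigenvalues, so \eqref{c:spec} holds. Also $\sum_vx_v\le M\rho T$ and $\sum_j2^{Y_j}p_{v,j}\le2x_v$, which gives~\eqref{c:work}.

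Let $u\prec v$. Then $\Delta_{uv}$ is a nonnegative integer. If $\Delta_{uv}\ge1$, then \eqref{c:mono} is immediate, and \eqref{c:dist} holds because its left side is $2$. If $\Delta_{uv}=0$, Lemma~\ref{lem:local} gives $S_v\subseteq S_u$. Hence \eqref{c:mono} holds, and
\[
\|\phi_u-\phi_v\|^2=2-2\sqrt{x_v/x_u}\le\min\{2,\ln(x_u/x_v)\}\le\min\{2,y_u-y_v\}.
\]
Either $p_{u,j}=1$, or $y_u-y_v=Y_j(a_{u,j}-a_{v,j})$. So \eqref{c:dist} holds.

This solution has slack at least $\eta$ in \eqref{c:dist} and~\eqref{c:work}. Consider a second point with $\Phi=I$, all free $p$ and $a$ variables equal to $1/2$, and $\tau_v=kT/(n+1)$ for the $k$th job in a topological order. It strictly satisfies all the other inequalities on the free variables. Mixing in an inverse-polynomial multiple of this point shows that the feasible region contains a ball of inverse-polynomial radius in the free variables. So the ellipsoid method finds an exactly feasible point for this $T$. We run it for $T=1,2,\dots$ until it succeeds.
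\end{proof}

By \eqref{c:spec}, the matrix $\rho\Phi-\Phi^2$ is positive semidefinite. Its diagonal gives $\sum_u\ip{\phi_u}{\phi_v}^2\le\rho$. Hence
\begin{equation}\label{eq:near}
|\{u:\ip{\phi_u}{\phi_v}>1/2\}|\le4\rho\qquad\text{for every }v.
\end{equation}

\subsection{Cutting the Graph into Windows}

\begin{lemma}\label{lem:windows}
From a solution of $\mathrm{SDP}(T)$ one can compute a forward partition of $V$ into \emph{windows}, each with a \emph{class} in $\{0,\dots,J\}$, such that
\begin{enumerate}
\item[(a)] $\|\phi_u-\phi_v\|\le\delta$ whenever $u\prec v$ lie in the same window;
\item[(b)] there are $O(TY_j)$ windows of class $j$;
\item[(c)] if $j(v)$ is the class of the window of $v$, then $\sum_vK_{j(v)}\le K_0n+O(M\rho T)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\tau_v=\eta\,e(v)+\tau'_v$, with $e(v)$ an integer and $0\le\tau'_v<\eta$. Define
\[
j(v)=\min\{j:p_{v,j}-\tau'_v\le\eta\},\qquad
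k(v)=\Big\lfloor\frac{Y_{j(v)}}{\eta}\big(3\tau'_v-a_{v,j(v)}\big)\Big\rfloor .
\]
The minimum exists because $p_{v,J}=0$. A window is the set of jobs with a given triple $(e,-j,k)$, and its class is $j$. We order the windows lexicographically.

Let $u\prec v$. Then $e(u)\le e(v)$. If $e(u)=e(v)$, then $\Delta_{uv}=\tau'_v-\tau'_u$, so \eqref{c:mono} gives $p_{v,j}-\tau'_v\le p_{u,j}-\tau'_u$ for every $j$. Hence $j(v)\le j(u)$. If also $j(u)=j(v)=j$, then $3\Delta_{uv}+a_{u,j}-a_{v,j}\ge0$, so $k(u)\le k(v)$. Thus the partition is forward.

If $u\prec v$ share a window of class $j$, then $p_{u,j}<2\eta$ and $Y_j(3\Delta_{uv}+a_{u,j}-a_{v,j})<\eta$. So \eqref{c:dist} gives $\|\phi_u-\phi_v\|^2\le6\eta=\delta^2$, which is~(a). There are $O(T)$ values of $e$, and $O(Y_j)$ values of $k$ in class $j$, which is~(b). If $j=j(v)\ge1$, then $p_{v,j-1}>\eta$, so $K_j\le2^{Y_{j-1}}p_{v,j-1}/\eta$. Summing over $v$ and using \eqref{c:work} gives~(c).
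\end{proof}

\subsection{Covering a Window by Few Closed Sets}

We use two standard facts about a standard Gaussian vector $g$ (see~\cite{BLM}). If $F$ is $\kappa$-Lipschitz, then $\Pr[|F(g)-\E F(g)|>x]\le2e^{-x^2/(2\kappa^2)}$. The expected maximum of the inner products of $g$ with $N$ unit vectors is at most $\sqrt{2\ln N}$.

\begin{lemma}\label{lem:gauss}
Let $U$ be a window with $N\le M^3\rho$ jobs. In polynomial time and with high probability, one can find a forward partition of $U$ into $O(\sqrt{\log\rho/\log M})$ \emph{groups}, and a cover of each group by $M^{O(1)}$ sets that are closed in the group and have size at most $10\rho$.
\end{lemma}
\begin{proof}
Put $\beta=\sqrt{60\ln M}$. By our assumptions on $\rho$ and $M$, it exceeds a large constant. For $v\in U$ define
\[
Z_g(v)=\max\{\ip{g}{\phi_y}:y\in U,\ v\preceq y\},\qquad w(v)=\E\,Z_g(v).
\]
For every $g$, the function $Z_g$ does not increase along edges. Also $0\le w(v)\le\sqrt{2\ln N}=O(\sqrt{\log\rho})$, since $N\le\rho^4$.

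\emph{The groups.} Let $\hat w$ be the average of $Z_g$ over $O(\log n)$ independent samples $g$. It also does not increase along edges. Since $Z_g(v)$ is $1$-Lipschitz in $g$, with high probability $|\hat w(v)-w(v)|\le\delta\beta$ for all $v$. Assume this. The groups are the nonempty sets
\[
U_\theta=\{v\in U:\theta\le\hat w(v)<\theta+\delta\beta\},\qquad\theta\in\delta\beta\,\mathbb Z,
\]
in decreasing order of $\theta$. They form a forward partition, and their number is $O(1+\sqrt{\log\rho}/\beta)=O(\sqrt{\log\rho/\log M})$.

\emph{One random closed set.} Fix a group $U_\theta$. For a fresh Gaussian vector $g$, let
\[
S=\{v\in U_\theta:Z_g(v)\ge\theta+\beta\}.
\]
This set is closed in $U_\theta$. For $v\in U_\theta$, the function
\[
g\longmapsto Z_g(v)-\ip{g}{\phi_v}=\max\{\ip{g}{\phi_y-\phi_v}:y\in U,\ v\preceq y\}
\]
is $\delta$-Lipschitz by Lemma~\ref{lem:windows}(a). Its mean is $w(v)$, and $|w(v)-\theta|\le2\delta\beta$. Therefore
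\[
\Pr\big[\,|Z_g(v)-\ip{g}{\phi_v}-\theta|>0.04\beta\,\big]\le2e^{-2\beta^2}.
\]
Since $1.04^2/2<0.55$ and $\beta$ is large,
\[
\Pr[v\in S]\ge\Pr[\ip{g}{\phi_v}\ge1.04\beta]-2e^{-2\beta^2}\ge e^{-0.55\beta^2}=M^{-33}.
\]
Now let $u\in U_\theta$ satisfy $\ip{\phi_u}{\phi_v}\le1/2$. Then $\ip{g}{\phi_u+\phi_v}$ has variance at most $3$. Since $1.92^2/6>0.6$,
\[
\Pr[u,v\in S]\le\Pr[\ip{g}{\phi_u+\phi_v}\ge1.92\beta]+4e^{-2\beta^2}\le e^{-0.6\beta^2}=M^{-36}.
\]
By~\eqref{eq:near}, at most $4\rho$ jobs $u$ have a larger inner product with $v$. Hence
\[
\E\big[\,|S|\ \big|\ v\in S\,\big]\le4\rho+N/M^3\le5\rho .
\]
Markov's inequality gives $\Pr[v\in S\text{ and }|S|\le10\rho]\ge M^{-33}/2$.

\emph{The cover.} Draw $\lceil2M^{33}\ln(2N)\rceil$ such sets independently, and discard those larger than $10\rho$. The rest cover $U_\theta$ with probability at least $1/2$. If they do not, discard them all and draw again. The number of sets is $M^{O(1)}$ because $\ln(2N)=O(\log\rho)=O(M^2)$. The time is polynomial because $M\le n$.
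\end{proof}

\subsection{Quality of the Schedule}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
Apply Lemmas~\ref{lem:sdp} and~\ref{lem:windows}. We build a batch sequence for each window $U$. Let $j$ be its class.

Suppose first that $|U|>M^3\rho$. By Lemma~\ref{lem:windows}(a) and~\eqref{eq:near}, each job of $U$ has at most $4\rho$ ancestors in $U$. Apply Lemma~\ref{lem:greedy} to these ancestor sets, with $X=4\rho$ and $K=2$. The work is at most $3|U|$. Since $\log\rho\le M^2$, the number of batches is $O(\log\rho)=O(|U|/(M\rho))$.

Otherwise apply Lemma~\ref{lem:gauss}, and then apply Lemma~\ref{lem:greedy} to each group with $X=M^{O(1)}$ and $K=K_j$. The work is at most $(K_j+1)|U|$. Since $Y_j\le2\log M$, the number of batches is
\[
O\Big(\sqrt{\frac{\log\rho}{\log M}}\Big)\cdot O\Big(\frac{\log M}{Y_j}\Big)=O\Big(\frac{\sqrt{\log\rho\log M}}{Y_j}\Big).
\]

Concatenate the batch sequences. All clusters have size at most $10\rho$. By Lemma~\ref{lem:windows}(b), the total number of batches is
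\[
O\Big(\frac{n}{M\rho}+(J+1)\,T\sqrt{\log\rho\log M}\Big).
\]
By Lemma~\ref{lem:windows}(c), the total work is $O(n\sqrt{\log\rho}+M\rho T)$. Lemma~\ref{lem:list} now gives a schedule of makespan
\[
O\Big(\sqrt{\log\rho}\cdot\frac nM+(J+1)\sqrt{\log\rho\log M}\cdot\rho T\Big).
\]
Finally, $n/M\le\opt$ and $\rho T\le\opt+\rho$. The bound on $J$ completes the proof.
\end{proof}

\end{document}
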